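# TRADE: Accelerated Decentralized Optimization at the Rate of Cumulative Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose TRADE, an accelerated dual method for smooth and strongly convex decentralized optimization over time-varying networks that need not stay connected. The optimal methods known so far, starting with ADOM, are tuned to the worst round or the worst window of rounds, and their guarantees depend on it. TRADE reaches accuracy $\epsilon$ as soon as the *sum* of the spectral gaps of all past rounds exceeds $O(\sqrt\kappa\log\frac1\epsilon)$, without knowing these gaps. We prove a matching lower bound for every sequence of gaps. The price is longer messages: $O(\sqrt\kappa\log\frac1\epsilon)$ vectors in general, or $\lceil\ln n\rceil$ vectors and some control data if the $n$ nodes are labelled and the edge weights are nonnegative. We also prove that no linear method with a fixed number of vectors per message, ADOM included, has an accelerated rate in terms of this sum.

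## 1 Introduction

Consider $n\ge2$ nodes that must jointly solve

$$\min_{x\in\mathbb R^d}\ \sum_{i=1}^n f_i(x).\tag{1}$$

Each $f_i$ is $L$-smooth and $\mu$-strongly convex, and $\kappa=L/\mu$. Only node $i$ has access to $f_i$, through the gradient of its Fenchel conjugate $f_i^*$. Messages travel along the edges of a graph that may be different in every round.

### 1.1 Networks with bad rounds

The quality of round $k$ is the spectral gap $\lambda_k\in[0,1]$ of its normalized gossip matrix. It is zero if the graph is disconnected. We call

$$\Lambda_K=\sum_{k<K}\lambda_k$$

the *cumulative connectivity*. The non-accelerated dual gradient method has error $O(e^{-\Lambda_K/\kappa})$, so a bad round costs it only that round. We ask whether acceleration can be equally robust. The nodes cannot simply skip bad rounds, because a node does not see whether the whole network is connected.

### 1.2 Methods for time-varying networks

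The main theorem of Kovalev et al. (2021a) assumes a known bound $\lambda_k\ge1/\chi$ for all $k$. It shows that ADOM has error $C\big(1-\frac1{7\chi\sqrt\kappa}\big)^K$ after $K$ rounds. Kovalev et al. (2021b) obtained the same complexity with primal gradients (ADOM+) and proved that it is optimal in terms of $\chi$.

Li and Lin (2024) allow disconnected rounds, provided that every window of $T$ rounds contracts disagreement by a known factor $\sigma_T<1$. Their method Acc-GT, with multiple consensus, needs $O(\frac{T}{1-\sigma_T}\sqrt\kappa\log\frac1\epsilon)$ rounds. Metelev et al. (2023) and Dvinskikh et al. (2026) improve the dependence on $\chi$ by restricting how the graph changes, and they also keep a uniform bound on the gap.

## 2 Summary of Contributions

### 2.1 New algorithm

We encode $N$ steps of an accelerated method as the minimizer of one convex function of the whole trajectory. Its condition number is at most $30$, whatever $\kappa$ and $N$ are. TRADE (TRAjectory DEscent) minimizes this function by plain gossip steps, none of which can increase it.

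### 2.2 Convergence analysis

We replace $K/\chi$ by $\Lambda_K$ in the guarantee of ADOM and remove the connectivity assumption (Theorems 1 and 2). Thus $\chi$ becomes the harmonic mean of the numbers $1/\lambda_k$ instead of their maximum. This is optimal for every sequence of gaps (Theorem 3). In contrast, linear methods with messages of fixed length cannot improve on $e^{-O(\Lambda_K/\kappa)}$ (Theorem 4).

### 2.3 Innovations in the analysis

Our trajectory function is a discrete relative of the exponentially weighted functional that De Giorgi (1996) proposed for wave equations; see Stefanelli (2011) and Serra and Tilli (2012). For $N=1$ it gives a step of the accelerated proximal point method (Güler, 1992). The gossip step is the center-free method of Ho et al. (1980), studied on changing graphs by Lakshmanan and de Farias (2008). The new point is that, with suitable weights, the function is well conditioned and its minimizer still converges at the accelerated rate.

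Theorem 2 also uses the error feedback idea of ADOM and a synchronizer in the spirit of Awerbuch (1985). Theorem 3 adapts the constructions of Scaman et al. (2017) and Kovalev et al. (2021b). Theorem 4 uses a Ramsey argument as in Brunel and Sucheston (1974) and a Hankel matrix as in Fliess (1974).

### 2.4 Comparison to accelerated methods for time-varying networks

The table omits constant factors and writes $\ell=\log\frac1\epsilon$.

| Method | Accuracy $\epsilon$ is guaranteed once | Network data needed | Vectors per message |
|---|---|---|---|
| Dual gradient | $\Lambda_K\ge\kappa\ell$ | none | $1$ |
| ADOM, ADOM+ | $K/\chi\ge\sqrt\kappa\,\ell$ | $\chi$ | $O(1)$ |
| Acc-GT | $K(1-\sigma_T)/T\ge\sqrt\kappa\,\ell$ | $T,\sigma_T$ | $O(1)$ |
| **Theorem 1** | $\Lambda_K\ge\sqrt\kappa\,\ell$ | none | $O(\sqrt\kappa\,\ell)$ |
| **Theorem 2** | $\Lambda_K\ge\sqrt\kappa\,\ell+\log n$ | $n$, labels | $\lceil\ln n\rceil$ |

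For example, let $B$ rounds of gap $\frac12$ alternate with $B$ rounds in which the network is split in two. The theorem for ADOM does not apply, and the bound for Acc-GT is of order at least $B\sqrt\kappa\,\ell$. For $B\ge\sqrt\kappa$, none of the first three rows gives less than $\kappa\ell$ rounds. Theorem 1 gives $O(\sqrt\kappa\,\ell)$ rounds for every $B$. Theorem 2 sends a total of $O((\sqrt\kappa\,\ell+\log n)\log n)$ vectors per link.

### 2.5 What remains open

As in Kovalev et al. (2021b), our complexity measure is the number of rounds. Ideally the optimal rate would be attained with $O(1)$ vectors per message. Theorem 4 disproves this for linear methods. For nonlinear methods we do not settle it: with one vector per message, Theorem 2 loses a factor $\log n$. Our methods also evaluate one dual gradient per transmitted vector, and we do not claim that this count is optimal.

## 3 Problem Formulation and the Trajectory Function

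### 3.1 Dual problem

Let $F(x)=\sum_i f_i(x_i)$ on $(\mathbb R^d)^n$. Let $\mathcal L$ be the subspace where all blocks are equal, and let $P$ be the orthogonal projector onto $\mathcal L^\perp$. Let $x^*\in\mathcal L$ consist of $n$ copies of the solution of (1).

The function $G=\mu F^*$ is $1$-smooth and $\frac1\kappa$-strongly convex. Its minimizer over $\mathcal L^\perp$ is $z^*=\nabla F(x^*)$, and $\nabla F^*(z^*)=x^*$. Since $\nabla G(z^*)\in\mathcal L$, every $z\in\mathcal L^\perp$ satisfies

$$\tfrac{\mu^2}2\|\nabla F^*(z)-x^*\|^2\le G(z)-G(z^*)\le\tfrac12\|z-z^*\|^2.\tag{2}$$

We put $R=\|z^*\|/\mu$.

### 3.2 Trajectory function

Fix $N\ge1$ and set

$$\tau=\frac1{2\sqrt\kappa},\qquad t=1-\tau,\qquad\rho=\frac1{16}.$$

Fix two *anchors* $z_{-1},z_0\in\mathcal L^\perp$. A *trajectory* is a tuple $\mathbf z=(z_1,\dots,z_N)$ of points of $(\mathbb R^d)^n$. It is *feasible* if every $z_l\in\mathcal L^\perp$. For $1\le l\le N$ define

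$$a_l=(1-\tau^2)z_l-2tz_{l-1}+t^2z_{l-2},\qquad\nu_l=(1-\tau^2-2\alpha_l+\beta_l)^{-1}.$$

Here $\alpha_l=t\rho$ for $l\ge2$ and $\beta_l=t^2\rho^2$ for $l\ge3$, while $\alpha_1=\beta_1=\beta_2=0$. Note that $1\le\nu_l\le\frac85$. The trajectory function is

$$\Phi(\mathbf z)=\sum_{l=1}^N\rho^l\Big(G(z_l)+\frac{\nu_l}2\|a_l\|^2\Big).\tag{3}$$

We take gradients with respect to $\langle\mathbf u,\mathbf v\rangle_\rho=\sum_l\rho^l\langle u_l,v_l\rangle$. Thus $r=\nabla\Phi(\mathbf z)$ has components

$$r_l=\nabla G(z_l)+(1-\tau^2)\nu_la_l-2t\rho\nu_{l+1}a_{l+1}+t^2\rho^2\nu_{l+2}a_{l+2},\tag{4}$$

where terms with index above $N$ are dropped. The function $\Phi$ is a sum over the nodes, so each node computes its own block of $r$.

Let $\hat{\mathbf z}$ minimize $\Phi$ over feasible trajectories, and put $\Gamma(\mathbf z)=\Phi(\mathbf z)-\Phi(\hat{\mathbf z})$.

## 4 Decentralized Communication

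A *gossip matrix* is a symmetric $W\in\mathbb R^{n\times n}$ with $0\preceq W\preceq I$ and $W\mathbf 1=0$, whose off-diagonal entries vanish outside the edges of the current graph. It is a *Laplacian* if these entries are nonpositive. Such matrices, like $P$, act on the node index.

The gap $\lambda(W)$ is the smallest eigenvalue of $W$ on $\mathbf 1^\perp$. Round $k$ uses a gossip matrix $W_k$, and $\lambda_k=\lambda(W_k)$. We assume nothing else about the sequence.

In the setting of ADOM, dividing the matrices by the common bound on their largest eigenvalues gives $\Lambda_K\ge K/\chi$.

## 5 TRADE: Algorithm and its Analysis

> **Algorithm 1 (TRADE).** Choose $N$. Set $z_{-1}=z_0=0$ and $\mathbf z^0=0$. For $k=0,1,2,\dots$:
>
> 1. Compute $r^k=\nabla\Phi(\mathbf z^k)$ by (4).
> 2. Set $\mathbf z^{k+1}=\mathbf z^k-\frac15W_kr^k$.
>
> The output after $K$ rounds is $x^K=\nabla F^*(z_N^K)$.

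### 5.1 Design and analysis of the new algorithm

Two lemmas drive the analysis. The first says that $\Phi$ is easy to minimize over any network.

**Lemma 1.** *The function $\Phi$ is $5$-smooth and $\frac16$-strongly convex in $\|\cdot\|_\rho$. Let $\mathbf z$ be feasible, $r=\nabla\Phi(\mathbf z)$, and $W$ a gossip matrix. Then $\mathbf z^+=\mathbf z-\frac15Wr$ is feasible and*

$$\Gamma(\mathbf z^+)\le\Gamma(\mathbf z)-\tfrac1{10}\langle r,Wr\rangle_\rho\le\Big(1-\frac{\lambda(W)}{30}\Big)\Gamma(\mathbf z).$$

*The same holds if a linear function is added to $\Phi$.*

The second says that the minimizer is an accelerated trajectory. For a feasible $\mathbf z$ write

$$\bar z_l=z_l-z^*,\qquad u_l=\bar z_l-t\bar z_{l-1},\qquad E_l=G(z_l)-G(z^*)+\tfrac12\|u_l\|^2,$$

$$D=\sum_{l=1}^Nt^{-l}\big(\|a_l\|^2+\tau^3\|\bar z_l\|^2+\tau\|u_{l-1}\|^2\big).$$

**Lemma 2.** *For every feasible $\mathbf z$, with $r=\nabla\Phi(\mathbf z)$,*

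$$t^{-N}E_N-E_0+\tfrac18D\le\sum_{l=1}^Nt^{-l}\langle r_l,u_l\rangle.$$

*In particular, $\hat{\mathbf z}$ satisfies $E_N\le t^NE_0$.*

The last point of the trajectory has weight only $16^{-N}$ in $\Phi$. Finding it therefore takes cumulative connectivity $O(N)$, and the nodes never have to decide when one of the $N$ steps is finished.

### 5.2 Main convergence theorem

**Theorem 1.** *For every sequence of gossip matrices and every $K$, Algorithm 1 satisfies*

$$\|x^K-x^*\|^2\le R^2\Big[3\Big(1-\frac1{2\sqrt\kappa}\Big)^N+16^Ne^{-\Lambda_K/30}\Big].$$

*Hence, for $\epsilon\in(0,1)$ and $N=\lceil2\sqrt\kappa\ln(4/\epsilon)\rceil$, we have $\|x^K-x^*\|^2\le\epsilon R^2$ whenever $\Lambda_K\ge105N$.*

**Remark 1.** The theorem extends to networks that are never connected. For any partition of the first $K$ rounds into intervals $I$, it holds with $\Lambda_K$ replaced by $\sum_I\lambda\big(\sum_{k\in I}W_k\big)/|I|^2$. We do not claim that the dependence on $|I|$ is optimal.

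### 5.3 Short messages

Suppose now that the $W_k$ are Laplacians and that the nodes know $n$ and have labels $1,\dots,n$. We then solve a sequence of short trajectory problems, called *phases*. Each phase is divided into *stages*, which serve to detect that the phase may end. The index $i$ denotes the block of node $i$.

> **Algorithm 2 (TRADE with phases).** Choose $N$ and put $\delta=20^{-N-4}n^{-2}$. Node $i$ starts in phase $0$ and stage $0$, with $z_{i,-1}=z_{i,0}=m_i=0$.
>
> 1. *Descent.* At the start of a phase, choose $z_{i,1},\dots,z_{i,N}$ so that all $a_{i,l}=0$. In each round, send the block $r_i$ of the gradient of $\Phi(\mathbf z)+\rho t\langle m,z_1\rangle$. Take the step of Algorithm 1 using only edges to neighbors in the same phase.
> 2. *Measurement.* Consider the first block sent in stage $s$. Let $\omega_{i,s}$ be its largest $\|\cdot\|_\rho$-distance to a block sent during that stage, or received during it from a neighbor in stage $s$. Write $\omega_s=\max_i\omega_{i,s}$, with $\omega_{-1}=0$.
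> 3. *Stages.* Enter stage $s$ holding the set $\{i\}$ and the number $\omega_{i,s-1}$. Neighbors in the same stage take unions of their sets and maxima of their numbers. Move to stage $s+1$ at the end of a round in which the set becomes $\{1,\dots,n\}$ or a neighbor is in stage $s+1$. The value $\omega_{s-1}$ is then known, from the maximum or from that neighbor.
> 4. *Phases.* If the phase began with stage $s_0$, end it on first learning that $\omega_s\le\delta\omega_{s_0}$ for some $s>s_0$. Using the final values, set $m_i\leftarrow\sum_lt^{N-l}r_{i,l}$ and $(z_{i,-1},z_{i,0})\leftarrow(z_{i,N-1},z_{i,N})$. Start the next phase.
>
> At any time, node $i$ outputs $\nabla f_i^*(z_{i,0})$.

A message consists of $N$ vectors, $n$ bits and four numbers.

**Theorem 2.** *For every sequence of Laplacian gossip matrices and every $K$, Algorithm 2 satisfies*

$$\|x^K-x^*\|^2\le3R^2\exp\Big(-\frac N{2\sqrt\kappa}\Big[\frac{\Lambda_K}{1100(N+\ln n)}-1\Big]\Big).$$

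*In particular, for $N=\lceil\ln n\rceil$,*

$$\|x^K-x^*\|^2\le3R^2\exp\Big(-\frac{\Lambda_K-2200\lceil\ln n\rceil}{4400\sqrt\kappa}\Big).$$

No target accuracy has to be chosen in advance. We have not optimized the constants.

### 5.4 Lower bounds

We use the *first-order decentralized algorithms* of Kovalev et al. (2021b). The memory of each node starts as $\{0\}$. It grows by linear combinations, by applying $\nabla f_i$ or $\nabla f_i^*$, and, once per round, by the entire memories of the node's neighbors. The output must lie in the memory.

**Theorem 3.** *Let $\kappa>1$ and $\lambda_0,\dots,\lambda_{K-1}\in[0,1]$. There are Laplacian gossip matrices with exactly these gaps, and $L$-smooth, $\mu$-strongly convex functions on $\ell_2$, such that every first-order decentralized algorithm satisfies, at every node,*

$$\|x_i^K-x_i^*\|^2\ge\|x_i^*\|^2\exp\Big(-\frac{30\Lambda_K+40}{\sqrt{\kappa-1}}\Big),\qquad x_i^*\ne0.$$

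A *linear method of width $p$* starts from zero and uses only three operations:

- local primal or dual gradients;
- linear combinations, with coefficients that may depend on the round, $\mu$ and $L$, but not on the network or the functions;
- in round $k$, multiplication of $p$ vectors by $W_k$.

Memory is unrestricted. ADOM, ADOM+ and Acc-GT with any fixed parameters are such methods. So is Algorithm 1, with $p=N$.

**Theorem 4.** *Let $\kappa>1$ and $\gamma>0$, and consider a linear method of any finite width. Suppose that for every $n$ and all admissible $f_1,\dots,f_n$ there is a constant $C$ such that*

$$\|x^K-x^*\|^2\le Ce^{-\gamma\Lambda_K}$$

*for all $K$ and all sequences of Laplacian gossip matrices. Then $\gamma\le8/\kappa$.*

The dual gradient method $z^+=z-W_k\nabla G(z)$ has width $1$ and attains $\gamma=1/\kappa$, so the bound is tight up to the factor $8$. Algorithm 1 avoids it because its width grows as $\epsilon\to0$. Algorithm 2 avoids it because it makes nonlinear decisions.

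# Appendix

## A Proof of Lemma 1

The shift $S(v_1,\dots,v_N)=(0,v_1,\dots,v_{N-1})$ has norm at most $\sqrt\rho=\frac14$. The map $\mathbf z\mapsto(a_l)_l$ is affine, with linear part

$$A=(1-\tau^2)(I-S)\Big(I-\frac t{1+\tau}S\Big).$$

Since $\tau\le\frac12$,

$$\tfrac{27}{64}\|\mathbf v\|_\rho\le\|A\mathbf v\|_\rho\le\tfrac{25}{16}\|\mathbf v\|_\rho.\tag{5}$$

So $\Phi$ is smooth with constant $1+\frac85(\frac{25}{16})^2\le5$, and strongly convex with constant $(\frac{27}{64})^2\ge\frac16$.

The gradient $\hat r=\nabla\Phi(\hat{\mathbf z})$ satisfies $P\hat r=0$. The standard inequalities for smooth and strongly convex functions then give, for feasible $\mathbf z$,

$$\tfrac1{12}\|\mathbf z-\hat{\mathbf z}\|_\rho^2\le\Gamma(\mathbf z)\le\tfrac52\|\mathbf z-\hat{\mathbf z}\|_\rho^2,\qquad\tfrac1{10}\|r-\hat r\|_\rho^2\le\Gamma(\mathbf z)\le3\|Pr\|_\rho^2.\tag{6}$$

The range of $W$ lies in $\mathcal L^\perp$, so $\mathbf z^+$ is feasible. By smoothness and $W^2\preceq W$,

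$$\Phi(\mathbf z^+)\le\Phi(\mathbf z)-\tfrac15\langle r,Wr\rangle_\rho+\tfrac1{10}\|Wr\|_\rho^2\le\Phi(\mathbf z)-\tfrac1{10}\langle r,Wr\rangle_\rho.$$

Finally, $\langle r,Wr\rangle_\rho\ge\lambda(W)\|Pr\|_\rho^2\ge\lambda(W)\Gamma(\mathbf z)/3$. Adding a linear function changes none of these steps. ∎

## B Proof of Lemma 2

Put $w_l=u_l-tu_{l-1}$ for $l\ge1$. Expanding the definitions gives $w_l=a_l+\tau^2\bar z_l$.

**An identity.** By (4), collecting the terms that contain $a_l$,

$$\sum_lt^{-l}\langle r_l,u_l\rangle=\sum_lt^{-l}\Big[\langle\nabla G(z_l),u_l\rangle+\nu_l\big\langle a_l,(1-\tau^2)u_l-2\alpha_ltu_{l-1}+\beta_lt^2u_{l-2}\big\rangle\Big].$$

Terms with a zero coefficient are omitted. Substitute $tu_{l-1}=u_l-w_l$ and $t^2u_{l-2}=u_l-w_l-tw_{l-1}$. By the choice of $\nu_l$, the right side equals

$$\sum_lt^{-l}\Big[\langle\nabla G(z_l)+a_l,u_l\rangle+b_l\langle a_l,w_l\rangle-c_l\langle a_l,w_{l-1}\rangle\Big],\tag{7}$$

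where $b_l=\nu_l(2\alpha_l-\beta_l)\in[0,\frac15]$ and $c_l=t\nu_l\beta_l\in[0,\frac t{160}]$. Note that $c_1=c_2=0$.

**The main term.** We have $u_l=t(z_l-z_{l-1})+\tau\bar z_l$, and $G$ is $4\tau^2$-strongly convex. Hence

$$\langle\nabla G(z_l),u_l\rangle\ge G(z_l)-G(z^*)-t\big(G(z_{l-1})-G(z^*)\big)+2\tau^3\|\bar z_l\|^2.$$

Next, $a_l=w_l-\tau^2\bar z_l$ and $u_l=w_l+tu_{l-1}$ give

$$\langle a_l,u_l\rangle=\tfrac12\|u_l\|^2-\tfrac{t^2}2\|u_{l-1}\|^2+\tfrac12\|a_l\|^2-\tfrac{\tau^4}2\|\bar z_l\|^2-t\tau^2\langle\bar z_l,u_{l-1}\rangle.$$

By Young's inequality, $t\tau^2\langle\bar z_l,u_{l-1}\rangle\le\frac{t\tau}4\|u_{l-1}\|^2+t\tau^3\|\bar z_l\|^2$. Using $t^2=t-t\tau$, $\frac{\tau^4}2+t\tau^3\le\tau^3$ and $t\ge\frac12$, we obtain

$$\langle\nabla G(z_l)+a_l,u_l\rangle\ge E_l-tE_{l-1}+\tfrac12\|a_l\|^2+\tau^3\|\bar z_l\|^2+\tfrac\tau8\|u_{l-1}\|^2.\tag{8}$$

**The other terms.** Young's inequality also gives

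$$\langle a_l,w_l\rangle\ge-\tfrac{\tau^4}4\|\bar z_l\|^2,\qquad\langle a_l,w_{l-1}\rangle\le\tfrac12\|a_l\|^2+\|a_{l-1}\|^2+\tau^4\|\bar z_{l-1}\|^2.$$

Insert these bounds and (8) into (7). The terms $E_l$ telescope to $t^{-N}E_N-E_0$. The remaining coefficients are:

- at least $\frac12-\frac1{320}-\frac1{160}$ for $t^{-l}\|a_l\|^2$;
- at least $1-\frac1{40}-\frac1{320}$ for $t^{-l}\tau^3\|\bar z_l\|^2$;
- $\frac18$ for $t^{-l}\tau\|u_{l-1}\|^2$.

This proves the inequality. At $\hat{\mathbf z}$ its right side vanishes, because $r_l\in\mathcal L$ and $u_l\in\mathcal L^\perp$. ∎

## C Proof of Theorem 1

With zero anchors, (2) gives $E_0\le\frac12(1+\tau^2)\|z^*\|^2\le\frac58\|z^*\|^2$ and

$$\Gamma(\mathbf z^0)\le\sum_l\rho^l\big(G(0)-G(z^*)\big)\le\tfrac1{30}\|z^*\|^2.$$

By Lemma 1 and (6),

$$\|z_N^K-\hat z_N\|^2\le12\cdot16^N\,\Gamma(\mathbf z^K)\le\tfrac25\,16^Ne^{-\Lambda_K/30}\|z^*\|^2.$$

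By Lemma 2 and (2), $\mu^2\|\nabla F^*(\hat z_N)-x^*\|^2\le2t^NE_0$. Since $\nabla F^*$ is $\frac1\mu$-Lipschitz,

$$\mu^2\|x^K-x^*\|^2\le2\|z_N^K-\hat z_N\|^2+4t^NE_0,$$

which proves the bound. If $\Lambda_K\ge105N$, then $16^Ne^{-\Lambda_K/30}\le2^{-N}\le t^N$. The error is then at most $4t^NR^2\le\epsilon R^2$. ∎

**Proof of Remark 1.** Number the rounds of an interval $0,\dots,q-1$, and let $Q=\sum_{k<q}\langle r^k,W_kr^k\rangle_\rho$. Smoothness gives $\|r^{k+1}-r^k\|_\rho\le\|W_kr^k\|_\rho$, so $\|r^k-r^0\|_\rho^2\le kQ$. By the triangle inequality,

$$\Big(\sum_k\langle r^0,W_kr^0\rangle_\rho\Big)^{1/2}\le\sqrt Q+\sqrt{q(q-1)Q/2}\le q\sqrt Q.$$

By Lemma 1, $\Gamma$ drops by at least $Q/10$ over the interval. By (6), it is therefore multiplied by at most $1-\lambda(\sum_kW_k)/(30q^2)$. The rest of the proof is unchanged. ∎

## D Proof of Theorem 2

Time $k$ means the start of round $k$. Later rounds do not affect $x^K$, so we may assume $W_k=P$ for $k\ge K$. Then $\Lambda_k\to\infty$.

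**Step 1: stages are short.** The first node to leave stage $s$ has collected all labels. Hence no node leaves a stage before all have sent a message in it. Let $T_s$ be the first time at which all nodes have entered stage $s$. At that time, all are still in it. All nodes learn the same numbers $\omega_s$, so they divide the stages into phases in the same way.

Suppose that $\Lambda_k-\Lambda_{T_s}>\ln n$. Then

$$\big\|(I-W_{k-1})\cdots(I-W_{T_s})-\tfrac1n\mathbf 1\mathbf 1^\top\big\|<\tfrac1n,$$

so all entries of the product are positive. Thus any node $j$ is joined to any node $i$ by a time-respecting path in these rounds. By induction along the path, each node on it holds label $j$ or has left stage $s$. So every node has left stage $s$ by time $k$. Consequently

$$\Lambda_{T_{s+1}}\le\Lambda_{T_s}+\ln n+1.\tag{9}$$

**Step 2: each phase is a descent.** Assume inductively that all nodes enter a phase at stage $s_0$, and that their anchors together lie in $\mathcal L^\perp$. Give each node its initial values before it enters the phase, and its final values after it leaves.

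This defines a feasible sequence that follows the step of Lemma 1 for the function $\Phi+\rho t\langle m,z_1\rangle$. The matrix used in round $k$ is the Laplacian of a subset of the weighted edges of $W_k$, which is again a gossip matrix. So the gap $\Gamma(k)$ of this function never increases from its initial value $\Gamma_0$. While all nodes are in the phase, it is multiplied by at most $e^{-\lambda_k/30}$ in round $k$.

**Step 3: the test is reliable.** Fix a stage $s$ of the phase. Join two nodes if they were neighbors while both were in stage $s$. This graph is connected, because one node collected all labels through it.

Adjacent nodes have first blocks within $2\omega_s$ of each other. So any two first blocks, and any two blocks sent at time $T_s$, are within $2n\omega_s$ of each other. In both cases $\|Pr\|_\rho^2\le4n^3\omega_s^2$, and (6) gives

$$\Gamma_0\le12n^3\omega_{s_0}^2,\qquad\Gamma(T_s)\le12n^3\omega_s^2.$$

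Conversely, by (6), a block sent at time $k$ is within $\sqrt{10\Gamma(k)}$ of the common block of $\hat r$. Hence

$$\omega_{s_0}^2\le40\Gamma_0,\qquad\omega_s^2\le40\Gamma(T_{s-1})\quad(s>s_0).$$

If the test fails for some $s>s_0$, then $\Gamma(T_{s-1})>\delta^2\Gamma_0/(480n^3)$. Step 2 then gives

$$\Lambda_{T_{s-1}}-\Lambda_{T_{s_0}}\le30\ln(480n^3/\delta^2).$$

So the test succeeds for some first $s_1>s_0$, and the next phase begins with stage $s_1+2$. Its anchors lie in $\mathcal L^\perp$, which continues the induction. By (9) and the value of $\delta$,

$$\Lambda_{T_{s_1+2}}-\Lambda_{T_{s_0}}\le30\ln\frac{480n^3}{\delta^2}+4(\ln n+1)\le M:=1100(N+\ln n).\tag{10}$$

The final trajectory $\mathbf z$ of the phase has gap

$$\Gamma\le\Gamma(T_{s_1})\le480n^3\delta^2\,\Gamma_0.\tag{11}$$

**Step 4: each phase contracts a Lyapunov function.** Evaluate $E_l$, $u_l$ and $D$ at the final trajectory $\mathbf z$. Let

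$$r=\nabla\Phi(\mathbf z)+(tm,0,\dots,0),\qquad e=\|Pr\|_\rho,\qquad m^+=\sum_lt^{N-l}r_l.$$

The initial trajectory $\mathbf z^0$ has all $a_l=0$, so (5) gives $\|\mathbf z-\mathbf z^0\|_\rho^2\le6D$. By (6),

$$\Gamma_0\le5\|\mathbf z^0-\mathbf z\|_\rho^2+5\|\mathbf z-\hat{\mathbf z}\|_\rho^2\le30D+60\Gamma.$$

With (11) this yields $\Gamma_0\le60D$. Since $e^2\le10\Gamma$, another use of (11) gives

$$e\le\tfrac1{40}\,20^{-N}\sqrt D.\tag{12}$$

Lemma 2 now reads

$$t^{-N}E_N-E_0+\tfrac18D\le t^{-N}\langle m^+,u_N\rangle-\langle m,u_0\rangle+\sum_lt^{-l}\langle r_l,u_l-u_N\rangle-\langle m,u_1-u_0\rangle.$$

From $u_l-u_{l-1}=a_l+\tau^2\bar z_l-\tau u_{l-1}$ and the Cauchy–Schwarz inequality, $\sum_l\|u_l-u_{l-1}\|^2\le2D$. Also,

$$\sum_lt^{-l}\|Pr_l\|\le e\sum_l8^l\le10^Ne.$$

All $u_l$ lie in $\mathcal L^\perp$, so

$$\sum_lt^{-l}\langle r_l,u_l-u_N\rangle\le10^Ne\sqrt{2ND},\qquad|\langle m,u_1-u_0\rangle|\le\tfrac1{16}D+8\|Pm\|^2,$$

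and $t^{-N}\|Pm^+\|^2\le100^Ne^2$. Define

$$\Psi=E_0-\langle m,u_0\rangle+8\|Pm\|^2\ \ge\ G(z_0)-G(z^*).$$

Its value for the next phase is $\Psi^+=E_N-\langle m^+,u_N\rangle+8\|Pm^+\|^2$. Combining the last estimates with (12),

$$t^{-N}\Psi^+\le\Psi-\tfrac1{16}D+10^Ne\sqrt{2ND}+8\cdot100^Ne^2\le\Psi.$$

**Step 5: conclusion.** Initially $\Psi\le\frac58\|z^*\|^2$. Let $j$ be the last phase that all nodes have entered by time $K$. Every node is then in phase $j$ or $j+1$, and (10) gives $\Lambda_K\le(j+1)M$. Applying (2) to the anchors of these two phases,

$$\|x^K-x^*\|^2\le\tfrac52R^2t^{Nj}\le3R^2\exp\big(-\tau N(\Lambda_K/M-1)\big).\qquad∎$$

## E Proof of Theorem 3

**The functions.** Take $n=3q\ge K$ nodes, split into sets $V_1,V_2,V_3$ of size $q$. Let $f_i(x)=\frac\mu2\|x\|^2+\frac{L-\mu}4g_i(x)$, where $g_i=0$ on $V_2$ and

$$g_i(x)=(x_1-1)^2+\sum_{l\ge1}(x_{2l}-x_{2l+1})^2\ \text{ on }V_1,\qquad g_i(x)=\sum_{l\ge1}(x_{2l-1}-x_{2l})^2\ \text{ on }V_3.$$

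The solution of (1) has coordinates $e^{-\vartheta l}$, where $2\cosh\vartheta-2=6/(\kappa-1)$. Thus $\vartheta\le\sqrt{6/(\kappa-1)}$. A vector supported on the first $j$ coordinates has squared error at least $e^{-2\vartheta j}\|x_i^*\|^2$.

Each $f_i$ splits into blocks of at most two consecutive coordinates. Starting from vectors supported on the first $j$ coordinates, any amount of local computation therefore stays within the first $j+1$. On $V_2$ it stays within the first $j$.

**The graphs.** In round $k$, choose $s_k=\lceil n\lambda_k\rceil$ *hubs* and join them to all nodes. The Laplacian of this graph has eigenvalues in $[s_k,n]$ on $\mathbf 1^\perp$. So a multiple of it is a gossip matrix with gap $\lambda_k$.

Divide the rounds greedily into consecutive groups with $\sum s_k\le q$. A round with $s_k>q$ forms a group by itself and has arbitrary hubs. Within any other group, use disjoint sets of hubs from $V_2$. Two consecutive groups have total size above $q$, while $\sum_ks_k\le3q(\Lambda_K+1)$. Hence there are at most $6\Lambda_K+7$ groups.

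**The progress.** Suppose that all memories lie in the first $j$ coordinates when a group begins, and count local computation with the round that follows it. We claim that they lie in the first $j+1$ coordinates when the group ends.

This is clear for a group with one round. In a longer group, a hub has heard only from earlier hubs before its own round. By induction, everything that hubs send lies in the first $j$ coordinates. Nodes of $V_1\cup V_3$ hear only from hubs, so they stay within the first $j+1$. This proves the claim.

Allowing for local computation after the last round, the outputs lie in the first $6\Lambda_K+8$ coordinates. The stated bound follows. ∎

## F Proof of Theorem 4

We use only the functions $f_i(x)=\frac{h_i}2(x-b_i)^2$ on $\mathbb R$, with $h_i\in\{\mu,L\}$. We call $h_i$ the *type* of node $i$. On these functions, a linear method of width $p$ has the form

$$v_i^k=c_k(h_i)b_i+\sum_{j<k}C_{kj}(h_i)y_i^j,\qquad y^k=W_kv^k,\qquad x_i^k=o_k(h_i)b_i+\sum_{j<k}O_{kj}(h_i)y_i^j,$$

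with messages $v_i^k\in\mathbb R^p$. To *activate* an edge means to use the Laplacian of that edge alone, with weight $\frac12$ unless stated otherwise.

**Step 1: reduction to a stationary method.** For a word $h_m\cdots h_0$ of types and times $k_1<\dots<k_m<K$, consider the number

$$O_{Kk_m}(h_m)\,C_{k_mk_{m-1}}(h_{m-1})\cdots C_{k_2k_1}(h_1)\,c_{k_1}(h_0),\tag{13}$$

read as $o_K(h_0)$ if $m=0$. Unrolling the recursion writes $x_i^K$ as a finite sum over increasing times and walks $i_0,\dots,i_m=i$. Each term is $b_{i_0}\prod_j(W_{k_j})_{i_ji_{j-1}}$ times the number (13) for the types along the walk.

For a fixed word, these numbers are bounded uniformly in the times. To see this, take nodes $0,\dots,m$ of types $h_0,\dots,h_m$, with $b_0=1$ and all other $b_i=0$. Activate the edge $\{j-1,j\}$ in round $k_j$, and use $W_k=0$ in all other rounds. The output of node $m$ is $(-\frac12)^m$ times (13), and it is bounded by hypothesis. (For $m=0$, add an isolated node.)

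By Ramsey's theorem and diagonalization, there is an infinite set $\mathcal T$ of times with the following property. For every word, (13) converges as all the times tend to infinity within $\mathcal T$. Call the limit $S(h_m\cdots h_0)$.

The matrix $(S(uw))_{u,w}$, indexed by nonempty words, has rank at most $p$. Indeed, take finitely many words $u$ and $w$. Use one common time for the round that joins $u$ to $w$, earlier times depending only on $w$, and later times depending only on $u$. Then (13) is a row vector depending on $u$ times a column vector in $\mathbb R^p$ depending on $w$. The rank bound survives the limit.

Let $V$ be the span of the functions $u\mapsto S(uw)$, so $\dim V\le p$. Define

$$c_h=S(\,\cdot\,h),\qquad(C_h\xi)(u)=\xi(uh),\qquad O_h\xi=\xi(h).$$

Then $S(h_m\cdots h_0)=O_{h_m}C_{h_{m-1}}\cdots C_{h_1}c_{h_0}$ for $m\ge1$. The vectors $C\cdots Cc$ span $V$, and the functionals $OC\cdots C$ span its dual. Consider the stationary method with states $s_i\in V$, initially zero:

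$$v_i=C_{h_i}s_i+c_{h_i}b_i,\qquad s^+=s+W_kv,\qquad x_i=O_{h_i}s_i+S(h_i)b_i.$$

Take any finite sequence of gossip matrices. Place them, and the output time, at late times of $\mathcal T$, with zero matrices in between. The outputs of the original method converge to those of the stationary one. So the stationary method satisfies the same guarantee.

**Step 2: an edge between different types relaxes.** Put $M=\frac12(C_\mu+C_L)$. Activating the edges of a path in order, as in Step 1, makes the message $v_i$ of its last node a nonzero multiple of any prescribed vector $C\cdots Cc$.

Now activate, $k$ times, an edge from $i$ to a fresh node $j$ of the other type with $b_j=0$. This adds

$$\phi_k=-\tfrac12\sum_{l<k}(I+M)^lv_i$$

to $s_j$ and subtracts it from $s_i$. By attaching a fresh path to $i$ or $j$, we can read any functional $OC\cdots C\phi_k$ as an output, up to a nonzero factor and an additive constant independent of $k$.

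Outputs are bounded, so the sums $\sum_{l<k}(I+M)^l$ are bounded. Every eigenvalue of $I+M$ therefore lies in the closed unit disk and differs from $1$. It follows that $M$ is invertible and that $I+M/2$ has spectral radius below $1$.

Hence repeated activation, with weight $\frac14$, of an edge between different types converges to the unique state in which the two messages agree and the sum of the two states is unchanged. We call this limit *relaxing* the edge.

**Step 3: correctness determines the coefficients.** Let a fraction $\pi$ of the nodes have type $L$ and $b_i=1$. Let the rest have type $\mu$ and $b_i=0$. Use $W_k=P$ in every round. The two kinds of nodes then have states $(1-\pi)\xi^k$ and $-\pi\xi^k$, where

$$\xi^{k+1}=\xi^k+M_\pi\xi^k+c_L,\qquad M_\pi=(1-\pi)C_L+\pi C_\mu.$$

Since $M_{1/2}=M$, the matrix $M_\pi$ is invertible for all but finitely many $\pi$. In that case $\xi^k=((I+M_\pi)^k-I)M_\pi^{-1}c_L$.

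The output $-\pi O_\mu\xi^k$ converges to the solution $\pi\kappa/(\pi\kappa+1-\pi)$. So the sequence $O_\mu(I+M_\pi)^kM_\pi^{-1}c_L$ converges. Its limit is zero by the Cayley–Hamilton theorem, because $1$ is not an eigenvalue of $I+M_\pi$. Therefore

$$O_\mu M_\pi^{-1}c_L=\frac\kappa{\pi\kappa+1-\pi}$$

for infinitely many $\pi$, and hence as an identity of rational functions. Put

$$a=(C_\mu+C_L)^{-1}c_L,\qquad B=(C_\mu+C_L)^{-1}C_\mu,\qquad y=\frac{1-2\pi}{1-\pi}.$$

The identity becomes $O_\mu(I-yB)^{-1}a=\kappa/(\kappa+1-\kappa y)$. Expanding at $y=0$ gives

$$O_\mu B^{j-1}a=\Big(\frac\kappa{\kappa+1}\Big)^j\qquad(j\ge1).\tag{14}$$

**Step 4: connected rounds can be wasted.** Take a center $0$ of type $\mu$ with $b_0=0$, and two leaves $1,2$ of type $L$ with $b_1=1$ and $b_2=-1$. The solution is $0$.

The states sum to zero, so relaxing the edge $\{0,1\}$ sets $s_1=-a-Bs_2$, and relaxing $\{0,2\}$ sets $s_2=a-Bs_1$. Relax the two edges alternately. By induction, the leaf in the $j$-th relaxation receives the state $(-1)^j\sum_{l<j}B^la$. The center then has state $\pm B^{j-1}a$. By (14), its output is $\pm(\kappa/(\kappa+1))^j$.

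Between consecutive relaxations, insert one round that uses both edges with weight $\frac14$. This round has gap $\frac14$. The leaf just relaxed has the same message as the center, so its state does not change. The next relaxation depends only on that state, and so it gives the same result as before.

The guarantee passes to the limits that define the relaxations. Thus, for all $j$,

$$\Big(\frac\kappa{\kappa+1}\Big)^{2j}\le Ce^{-\gamma(j-1)/4}.$$

Letting $j\to\infty$ gives $\gamma\le8\ln(1+1/\kappa)\le8/\kappa$. ∎
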